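\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_{\Phi}}

\begin{document}

\title[Characteristic function of the linearized Boltzmann operator]{The characteristic function of the linearized Boltzmann collision operator with an arbitrary kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For truncated inverse power kernels, He and Zhou identified the Dirichlet form of the linearized Boltzmann operator, uniformly in the truncation, with an anisotropic norm generated by one characteristic function. We prove a two-sided estimate of this kind for all kernels $|v-v_*|^\gamma b$ in dimension $d\ge3$, where $b$ is any measure with finite momentum transfer and $\gamma>-d-4$. The constants depend only on $d$ and $\gamma$. For $\gamma\le-d$ an explicit additional term appears. None of the conditions on $b$, $\gamma$ and $d$ can be relaxed. For arbitrary kernels, with no product structure, we give a necessary and sufficient condition for the form to be equivalent to a prescribed norm of this type.
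\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cL$ be the Boltzmann collision operator linearized at a Maxwellian. The aim of this article is to compute its Dirichlet form up to constants that do not depend on the collision kernel. Two observations lead to this question.
\begin{enumerate}
\item Depending on the kernel, $\cL$ acts as a damping, as a fractional diffusion or, in the grazing limit, as a diffusion. In the known cases a single function measures the gain of weight, the gain of Sobolev regularity and the gain of regularity on spheres.
\item This function has been found separately for a few explicit families of kernels, by proofs that use the formula for the kernel.
\end{enumerate}

\subsection{The collision kernel and the linearized operator}
Let $d\ge3$ and $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. A collision $(v,v_*)\to(v',v_*')$ has relative speed $r=|v-v_*|$ and deviation angle $\theta$, the angle between $v-v_*$ and $v'-v_*'=r\sigma$. After the usual symmetrization, the kernel $B(r,\theta)$ is supported in $0<\theta\le\pi/2$. For real $f\in L^2(\R^d)$ we always write $h=\mu^{-1/2}f$, and $h_*=h(v_*)$, $h'=h(v')$, $h'_*=h(v_*')$. The Dirichlet form is
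\[
\la{\cL f,f}_v=\frac14\int B\,\mu\mu_*(h+h_*-h'-h_*')^2\dd\sigma\dd v_*\dd v\in[0,\infty].
\]
It is unchanged if we add to $f$ an element of
$\cN=\mu^{1/2}\operatorname{span}\{1,v_1,\dots,v_d,|v|^2\}$. Let $\mathbb P$ be the orthogonal projection on $\cN$, and $f^\perp=f-\mathbb Pf$.

The four velocities are the vertices of a rectangle. Let $O$ be uniformly distributed in $SO(d)$, let $\E$ denote the average over $O$, and set
\begin{gather*}
y=r\sin\tfrac\theta2\,Oe_1,\qquad z=r\cos\tfrac\theta2\,Oe_2,\\
v=V+\tfrac{z+y}2,\quad v'=V+\tfrac{z-y}2,\quad v_*=V-\tfrac{z+y}2,\quad v_*'=V-\tfrac{z-y}2 .
\end{gather*}
We write $\int_{r,\theta}F=r^{d-1}\E\int_{\R^d}F\dd V$. This integral is invariant under $y\to-y$ and under $z\to-z$, and $\mathrm dV$ may be replaced by $\mathrm dv$. Put
\[
\cD_{r,\theta}(f)=\int_{r,\theta}\mu\mu_*(h+h_*-h'-h_*')^2 .
\]
With $\mathrm d\beta=|\mathbb S^{d-2}|B(r,\theta)\sin^{d-2}\theta\dd r\dd\theta$ we have
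\begin{equation}\label{form}
\la{\cL f,f}_v=\frac{|\mathbb S^{d-1}|}4\cD(f),\qquad \cD(f)=\int\cD_{r,\theta}(f)\dd\beta(r,\theta).
\end{equation}
From now on a \emph{kernel} is any nonnegative $\sigma$-finite Borel measure $\beta$ on $(0,\infty)\times(0,\pi/2]$, and \eqref{form} is the definition of the form.

\subsection{Problems and difficulties}
Let $\la v=(1+|v|^2)^{1/2}$, $\la D=(1-\Delta)^{1/2}$ and $\Lambda=(1-\Delta_{\mathbb S^{d-1}})^{1/2}$, the last operator acting on the variable $v/|v|$. With $\|\cdot\|$ the norm of $L^2(\R^d)$, a function $W$ on $[1,\infty)$ defines the norm
\begin{equation}\label{norm}
|g|_W^2=\|W(\la v)g\|^2+\|W(\la D)g\|^2+\|W(\Lambda)g\|^2 .
\end{equation}
Consider $d=3$ and $B=r^\gamma b$, where $b\sim\theta^{-2-2s}$ is truncated at $\theta\sim\epsilon$. For $0<s<1$, $-3<\gamma\le1$, $\gamma+2s>-1$ and all small $\epsilon\ge0$, He and Zhou \cite[Theorem 1.1]{HZ} proved that
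\begin{equation}\label{HZ}
\la{\cL f,f}_v+\|\la v^{\gamma/2}f\|^2\sim|\la v^{\gamma/2}f|^2_{W},\qquad W(\lambda)\sim\min(\lambda,1/\epsilon)^s .
\end{equation}
They call $W$ the characteristic function of $\cL$.

\smallskip
{\bf Problem 1:} Does every angular kernel have a characteristic function, with constants independent of that kernel, and for which $\gamma$?

For power singularities without cutoff, sharp norms were found in \cite{AMUXY,GS,AHL,He}, and in \cite{LMPX} for Maxwellian molecules. Later work treats further one-parameter families: a rescaled grazing kernel in \cite{DHYZ}, the lower bound for the truncated Rutherford kernel in \cite{HZ2}, and the limit $s\to1$ with $\gamma>-3-2s$ in \cite{YZ}. A general angular measure has no scaling and need not be bounded below on any interval of angles. It may be a single Dirac mass. It may also be so concentrated near $\theta=0$ that no collision of fixed angle is available to control the lower order terms.

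\smallskip
{\bf Problem 2:} Without assuming a product structure, exactly which kernels have a form equivalent to a given norm of this type?

Explicit lower bounds in weighted $L^2$ spaces go back to \cite{BM,Mou,MS}. Wang and Li \cite{WL} recently found sharp weights in the nonlinear entropy production inequality for general angular densities. Problem 2 concerns both bounds and all three terms of \eqref{norm}. The difficulty is that collisions with a given relative speed involve velocities of all sizes, so the contributions of different speeds have to be separated.

\subsection{Notations}
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $d$ and on the constants named in the statement being proved, and $a\sim b$ if $a\lesssim b\lesssim a$. Both sides may be infinite. The ball of radius $R$ centered at the origin is $B_R$.

\subsubsection{Profiles} A \emph{profile} is a function
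\[
W_\nu(\lambda)=\Big(\int\min(1,\theta^2\lambda^2)\dd\nu(\theta)\Big)^{1/2},\qquad\lambda>0,
\]
where $\nu$ is a nonnegative measure on $(0,\pi/2]$ with $0<\int\theta^2\dd\nu<\infty$. A profile is nondecreasing, and $W_\nu(\lambda)/\lambda$ is nonincreasing. Let $N_\theta(g)$ denote $|g|_W^2$ for $W(\lambda)=\min(1,\theta\lambda)$. Then $N_\theta(g)$ is nondecreasing in $\theta$, and
\[
|g|^2_{W_\nu}=\int N_\theta(g)\dd\nu(\theta).
\]
We also use $G(g)=\la v^2g^2+|\nabla g|^2+|v\wedge\nabla g|^2$ and $\|g\|_*^2=\int G(g)\dd v$.

\subsubsection{Tempered norms} Fix a smooth radial partition of unity $(\chi_k)_{k\ge1}$ with uniformly bounded gradients, such that $\chi_k\ge0$ is supported in $S_k=\{||v|-k|\le1\}$ and equals $1$ where $||v|-k|\le1/4$. A sequence of profiles $\Phi=(\Phi_k)_{k\ge1}$ is \emph{$K$-tempered} if $K^{-1}\Phi_k\le\Phi_{k+1}\le K\Phi_k$ on $[1,\infty)$ for all $k$. We then set
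\[
\tn f^2=\sum_{k\ge1}|\chi_kf|^2_{\Phi_k}.
\]
By Lemma \ref{lemN}(b),(c), the choice $\Phi_k=k^{\gamma/2}W$ gives
\begin{equation}\label{prodnorm}
\tn f\sim|\la v^{\gamma/2}f|_W ,
\end{equation}
with constants depending on $d$ and $\gamma$ only.

\subsubsection{Characteristic functions of a kernel} For $\lambda\ge1$ and $k\ge1$, let
\begin{gather*}
W_k(\lambda)^2=\int_{k\le r<k+1}\min(1,\theta^2\lambda^2)\dd\beta,\qquad
W_0(\lambda)^2=\int_{r<1}m_{r,\theta}(\lambda)\dd\beta,\\
m_{r,\theta}(\lambda)=r^{d-1}\min(1,r^2\lambda^2)\min(1,r^2\theta^2\lambda^2).
\end{gather*}
For $r<1\le\lambda$ one has
\begin{equation}\label{mlow}
r^{d+3}\min(1,\theta^2\lambda^2)\le\max(r^2,\lambda^{-2})\,m_{r,\theta}(\lambda).
\end{equation}

\subsection{Main results}
The first theorem answers Problem 1.

\begin{thm}\label{main1}
Let $d\ge3$, $\gamma>-d-4$ and $\mathrm d\beta=r^\gamma\dd r\dd\nu(\theta)$, where $\nu$ is any nonnegative measure with $0<\int\theta^2\dd\nu<\infty$. Put $W=W_\nu$, so that
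\[
W_0(\lambda)^2=\int_0^1r^{d-1+\gamma}\min(1,r^2\lambda^2)W(r\lambda)^2\dd r .
\]
Then, for every $f\in L^2$,
\begin{equation}\label{eqmain}
\la{\cL f,f}_v\sim|\la v^{\gamma/2}f^\perp|_W^2+\|W_0(\la D)(\mu^{1/2}f^\perp)\|^2,
\end{equation}
with constants that depend only on $d$ and $\gamma$. If $\gamma>-d$, the last term can be omitted, again with constants depending only on $d$ and $\gamma$. In general it can be omitted if and only if $W_0/W$ is bounded on $[1,\infty)$.
\end{thm}

\begin{rmk}
Truncated power laws give \eqref{HZ}, without the conditions $\gamma\le1$ and $\gamma+2s>-1$. The measure $\mathrm d\nu=\epsilon^{2s-2}\theta^{-1-2s}1_{\theta\le\epsilon}\dd\theta$ gives the function $\min(\lambda,\epsilon^{s-1}\lambda^s)$ of the grazing limit. A Debye--Yukawa singularity $\theta^{-1}\log^p(\pi/\theta)\dd\theta$, $p\ge0$, gives $W^2\sim\log^{p+1}(1+\lambda)$. A single deviation angle, $\nu=\epsilon^{-2}\delta_\epsilon$, gives $W=\min(\lambda,1/\epsilon)$.
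\end{rmk}

\begin{rmk}
The range is optimal. If $\gamma\le-d-4$ or $\int\theta^2\dd\nu=\infty$, the form is infinite on all of $L^2\setminus\cN$. In dimension two the estimate is false. Both facts are proved in Proposition \ref{sharp}.
\end{rmk}

\begin{rmk}
For $\gamma\le-d$ the last term in \eqref{eqmain} is needed for every finite $\nu$, because $W$ is then bounded and $W_0$ is not. In the Coulomb case $d=3$, $\gamma=-3$,
\[
W_0(\lambda)^2\sim W(1)^2+\int_1^\lambda W(t)^2\,\frac{\mathrm dt}t ,
\]
so \eqref{eqmain} turns the lower bound of \cite{HZ2} into a two-sided estimate. For $W\sim\lambda^s$ the last term can be omitted exactly when $\gamma+2s>-d$, which for $d=3$ is the range considered in \cite{YZ}.
\end{rmk}

The second theorem answers Problem 2. It compares a kernel with a tempered sequence through two conditions, in which $M\ge1$ is a constant and $\ell\ge1$ is an integer:
\begin{align}
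&W_0\le M\Phi_1\ \text{ on }[1,\infty),\qquad W_k\le M\Phi_k\ \text{ on }[k,\infty)\ \text{ for all }k\ge1;\tag{U}\label{U}\\
&\Phi_k^2\le M^2\big(W_k^2+\dots+W_{k+\ell-1}^2\big)\ \text{ on }[k,\infty)\ \text{ for all }k\ge1.\tag{L}\label{L}
\end{align}

\begin{thm}\label{main2}
Let $d\ge3$, let $\beta$ be any kernel, and let $\Phi$ be $K$-tempered.
\begin{enumerate}
\item[(i)] Condition \eqref{L} implies $\tn{f^\perp}^2\le C\la{\cL f,f}_v$ on $L^2$.
\item[(ii)] The bound $\la{\cL f,f}_v\le C\tn{f^\perp}^2$ holds on $L^2$ for some $C$ if and only if \eqref{U} holds for some $M$.
\item[(iii)] The equivalence $\la{\cL f,f}_v\sim\tn{f^\perp}^2$ holds on $L^2$ if and only if \eqref{U} and \eqref{L} hold for some $M$ and $\ell$.
\end{enumerate}
In each implication, the constants in the conclusion depend only on $d$, $K$ and the constants in the hypothesis.
\end{thm}

\begin{rmk}
By \eqref{prodnorm}, part (iii) describes all kernels whose form is equivalent to the norm of \cite{HZ}. It also applies with $\Phi_k=W_k$ whenever this sequence is tempered and $W_0\lesssim W_1$. An example in dimension three is the screened Coulomb kernel in the Born approximation, $B=r(\epsilon^2+r^2\sin^2\frac\theta2)^{-2}$, uniformly for $0<\epsilon\le1$. Indeed $B(r+1,\theta)\sim B(r,\theta)$ for $r\ge1$, and the substitution $t=r\theta$ gives $W_0\lesssim W_1$.
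\end{rmk}

\begin{rmk}
Some kernels, such as those with a bounded range of speeds, satisfy \eqref{L} for no tempered $\Phi$. For them Theorem \ref{main2} excludes every tempered norm, and we do not provide a substitute. The necessity of \eqref{L} is proved only in the presence of \eqref{U}. The nonlinear results of \cite{HZ} are not addressed here.
\end{rmk}

\subsection{Ideas and novelties}
Both the form and the norm are linear in the underlying measures. We therefore estimate $\cD_{r,\theta}$ for one pair $(r,\theta)$, uniformly, and integrate afterwards.

\subsubsection{Large speeds} Here the two colliding particles decouple. A ground state identity, as in the theory of Hardy inequalities \cite{FS}, splits the remaining form into an explicit potential and a jump energy. The potential yields the weight. One averaging operator then yields both kinds of regularity.

\subsubsection{Bounded velocities} The quantity $h+h_*-h'-h'_*$ is a mixed second difference along orthogonal vectors. For $d\ge3$, rectangles of one shape generate all rectangles, and these generate all third differences. This gives the regularity and removes the lower order term at the same time, with no compactness argument and no appeal to a known spectral gap.

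\subsubsection{Small speeds} After conjugation by $\mu$, the form is a Fourier multiplier up to a controlled error. This is the origin of $W_0$.

\smallskip
Several ingredients come from earlier work. The function $W_\nu$ appears in the entropy dissipation estimate of \cite{ADVW}, and the norm \eqref{norm} is taken from \cite{He,HZ}. Inserting an intermediate collision is an idea of Baranger and Mouhot \cite{BM}. The rectangle identity is the classical route to the collision invariants, and it is used for a compactness argument in \cite[Section 2.3]{WL}. The use of $K$-functionals and concave majorants is standard in real interpolation \cite{BL}.

\subsection{Plan of the article}
Section 2 contains the estimates for $\cD_{r,\theta}$. Both theorems are deduced from them in Section 3. The appendix collects elementary properties of the norms and proves that the range in Theorem \ref{main1} is optimal.

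\section{Bounds for one relative speed and one deviation angle}

We fix $c_0=10^{-4}$ and, for a Borel set $E\subset\R^d$, define
\[
\cR_\theta(f)=\sum_{j\ge1}e^{-c_0j^2}N_\theta(\chi_jf),\qquad
\cA_{r,\theta}(f;E)=\int_{r,\theta}1_{V\in E}\,\mu\mu_*(h-h')^2 .
\]
Note that $\mu\mu_*=\mu'\mu'_*$ depends only on $V$ and $r$. By symmetry, $\cD_{r,\theta}(f)\le4\cA_{r,\theta}(f;\R^d)$.

\subsection{Two preliminary bounds}

\begin{lem}\label{angle}
For $r>0$ and $\theta,\theta'\in(0,\pi/2]$ we have $\cD_{r,\theta'}(f)\le4\max(1,\theta'/\theta)^2\,\cD_{r,\theta}(f)$.
\end{lem}
\begin{proof}
For fixed $V$ and $r$, the sum $h+h_*$ is a function of the direction of $v-v_*$. Let $\sigma,\sigma'$ be unit vectors at angle $\theta'\le2\theta$. Turning their bisector out of their plane, which is possible as $d\ge3$, we find a unit vector $\sigma''$ at angle $\theta$ from both. Apply $O$ to the three vectors and use the triangle inequality. This gives $\cD_{r,\theta'}\le4\cD_{r,\theta}$ for $\theta'\le2\theta$. The general case follows by iteration.
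\end{proof}

\begin{lem}\label{upper}
For all $r$, $\theta$ and $E$,
\[
\cA_{r,\theta}(f;E)\lesssim\sup_{V\in E}e^{-(|V|-r/2)^2/8}\ \sum_{j\ge1}e^{-(j-r)^2/16}N_\theta(\chi_jf).
\]
\end{lem}
\begin{proof}
Write $f=f_0+f_1$ as in Lemma \ref{lemN}(d). Then $\cA_{r,\theta}(f_0;E)\le4\int_{r,\theta}1_{V\in E}\,\mu_*f_0^2$. For $h_1=\mu^{-1/2}f_1$, integrate the derivative along the arc from $v$ to $v'$ on the sphere of center $V$ and radius $r/2$. Each point of the arc is uniformly distributed on that sphere, so
\[
\cA_{r,\theta}(f_1;E)\le\frac{\theta^2}4\int_{r,\theta}1_{V\in E}\,\mu\mu_*|(v-v_*)\wedge\nabla h_1|^2
\lesssim\theta^2\int_{r,\theta}1_{V\in E}\,\mu_*\la{v_*}^2G(f_1).
\]
In the last step we used
\[
\mu^{1/2}(v-v_*)\wedge\nabla h_1=v\wedge\nabla f_1-v_*\wedge(\nabla f_1+\tfrac12vf_1).
\]
Since $|v_*|\ge||V|-r/2|$ and $|v_*|\ge||v|-r|$,
\[
\mu_*\la{v_*}^2\lesssim e^{-(|V|-r/2)^2/8}\,e^{-(|v|-r)^2/8}\,e^{-|v_*|^2/8}.
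\]
The integral of the last factor over any sphere is bounded by a constant depending on $d$. Lemma \ref{lemN}(d) with $w=e^{-(|v|-r)^2/8}$ finishes the proof.
\end{proof}

\subsection{Lower bound at large speeds}

\begin{prop}\label{large}
Let $\ell\ge1$. For $k\ge1$, $k\le r<k+\ell$ and $0<\theta\le\pi/2$,
\[
N_\theta(\chi_kf)\lesssim X:=\cD_{r,\theta}(f)+e^{-c_0k^2}\cR_\theta(f).
\]
\end{prop}
\begin{proof}
For bounded $k$ the second term of $X$ is enough. So we take $k$ large in terms of $d$ and $\ell$. For $\theta\ge1/r$ we have $N_\theta(\chi_kf)\sim\|\chi_kf\|^2$. In view of Lemma \ref{angle}, we may therefore assume $\theta\le1/r$. Below we consider collisions of angle $\tau\le\theta$. For these, $|y|\le1/2$.

{\it Step 1: Decoupling.} Let $F=\sum_{j\ge0.9r}\chi_jf$ and $H=\mu^{-1/2}F$. Then $F$ vanishes for $|v|<0.9r-1$, and $F=f$ for $|v|\ge k-2$. Lemmas \ref{upper} and \ref{lemN}(b) give
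\[
\cD_{r,\tau}(f-F)\lesssim\sum_{j\le0.9r+2}e^{-(j-r)^2/16}N_\theta(\chi_jf)\lesssim e^{-c_0k^2}\cR_\theta(f).
\]
With Lemma \ref{angle} we get $\cD_{r,\tau}(F)\lesssim X$.

If $(H-H')(H_*-H_*')\neq0$, then $|v|,|v_*|\ge0.8r$. Since $|v|^2+|v_*|^2=2|V|^2+r^2/2$, this forces $V\in E:=\{|V|>0.6r\}$. Thus the cross term vanishes outside $E$, and $\cD_{r,\tau}(F)\ge2\cA_{r,\tau}(F;\R^d\setminus E)$. By Lemma \ref{upper},
\[
\cA_{r,\tau}(F;E)\lesssim e^{-r^2/800}\sum_je^{-(j-r)^2/16}N_\theta(\chi_jf)\lesssim e^{-c_0k^2}\cR_\theta(f).
\]
Hence $\cA_{r,\tau}(F;\R^d)\lesssim X$ for all $\tau\le\theta$.

{\it Step 2: Gain of weight.} Expanding $\mu\mu_*(H-H')^2=(\mu_*^{1/2}F-(\mu_*')^{1/2}F')^2$ and using the symmetry $y\to-y$, we obtain
\begin{equation}\label{gs}
\cA_{r,\tau}(F;\R^d)=\int_{r,\tau}(\mu_*\mu_*')^{1/2}(F-F')^2+2\int UF^2\dd v,
\end{equation}
where $U(v)=r^{d-1}\E[\mu_*-(\mu_*\mu_*')^{1/2}]$, the average being taken at fixed $v$. Since $v_*=v-y-z$ and $v_*'=v-z$,
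\[
(\mu_*\mu_*')^{1/2}=e^{-|y|^2/8}\mu(v-z-y/2),\qquad r_1^2:=|z+y/2|^2=r^2-\tfrac34|y|^2 .
\]
Let $S(x)$ be the mean of $e^{x\sigma_1}$ over $\sigma\in\mathbb S^{d-1}$. The mean of $\mu(v-t\sigma)$ equals $\mu(v)e^{-t^2/2}S(t|v|)$. Therefore
\[
U(v)=r^{d-1}\E[\mu_*]\,\Big(1-e^{|y|^2/4}\,\frac{S(r_1|v|)}{S(r|v|)}\Big).
\]
We have $S'(x)/S(x)\to1$ as $x\to\infty$, and $r-r_1\ge3|y|^2/(8r)$. For $|v|\ge0.8r$ and large $r$ this gives
\[
\log S(r|v|)-\log S(r_1|v|)\ge0.9\,(r-r_1)|v|\ge0.27|y|^2 .
\]
So $U\gtrsim|y|^2r^{d-1}\E[\mu_*]\ge0$ on the support of $F$. For $v\in S_k$, the sphere of center $v$ and radius $r$ meets $B_{\ell+2}$, so $r^{d-1}\E[\mu_*]\gtrsim1$. Both terms in \eqref{gs} are thus nonnegative, and the choice $\tau=\theta$ yields
\begin{equation}\label{wgain}
\theta^2k^2\int_{S_k}f^2\dd v\lesssim X .
\end{equation}

{\it Step 3: Gain of regularity.} Given $y$, the vector $z$ is uniformly distributed on a sphere of radius $r+O(1)$ in $y^\perp$. Suppose that $v\in S_k$ and $|v\cdot y|\le2|y|$. Then $v-y/2$ lies within distance $O(\ell)$ of this sphere, so the mean of $\mu(v-z-y/2)$ over $z$ is $\gtrsim r^{2-d}$. The first term of \eqref{gs} gives
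\[
r\int_{S_k}\E\big[1_{|v\cdot y|\le2|y|}(f(v)-f(v-y))^2\big]\dd v\lesssim X
\]
for every length $|y|\le a:=r\sin(\theta/2)$. Set
\[
Y(v)=\{w:\ a/2\le|v-w|\le a,\ \ a/2\le|v|^2-|w|^2\le a\}.
\]
If $v-y\in Y(v)$, then $|v\cdot y|\le a\le2|y|$. Averaging over $|y|\in[a/2,a]$, we find
\begin{equation}\label{jump}
\int_{S_k}\frac r{a^d}\int_{Y(v)}(f(v)-f(w))^2\dd w\dd v\lesssim X .
\end{equation}
Choose a nonzero $\psi\in C_c^\infty((1/2,1))$ with $\psi\ge0$, and put
\[
\kappa(v,w)=\psi\Big(\frac{|v-w|}a\Big)\psi\Big(\frac{|v|^2-|w|^2}a\Big),\qquad Z(v)=\int\kappa\dd w,\qquad\tilde f(v)=\int\frac{\kappa}{Z}f(w)\dd w .
\]
For fixed $|v-w|\sim a$, the second factor of $\kappa$ confines the direction of $v-w$ to a band of width $\sim1/r$ near the equator $v^\perp$. Thus $Z(v)\sim|Y(v)|\sim a^d/r$ on $S_k$. This second factor is radial in $v$, so
\[
|\nabla_v\kappa|+|v\wedge\nabla_v\kappa|\lesssim r/a\sim1/\theta .
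\]
It follows that the same derivatives of $\kappa/Z$ are $O(\theta^{-1}ra^{-d})$. They are supported in $Y(v)$ and have integral zero in $w$. By the Cauchy--Schwarz inequality, on $S_k$,
\[
|f-\tilde f|^2+\theta^2|\nabla\tilde f|^2+\theta^2|v\wedge\nabla\tilde f|^2\lesssim\frac r{a^d}\int_{Y(v)}(f(v)-f(w))^2\dd w .
\]
Moreover $\theta^2\la v^2\tilde f^2\lesssim\theta^2k^2f^2+|f-\tilde f|^2$ there, since $\theta k\le1$. By \eqref{wgain} and \eqref{jump},
$\|\chi_k(f-\tilde f)\|^2+\theta^2\|\chi_k\tilde f\|_*^2\lesssim X$. We conclude with Lemma \ref{lemN}(a).
\end{proof}

\subsection{Lower bound at bounded velocities}
Let $\Delta_yh(v)=h(v-y)-h(v)$, so that $h+h_*-h'-h_*'=\Delta_y\Delta_zh(v)$. Define the symmetric function of $s,t\ge0$
\[
\omega_L(s,t)=\big(\E\|\Delta_{sOe_1}\Delta_{tOe_2}h\|^2_{L^2(B_L)}\big)^{1/2}.
\]

\begin{lem}\label{rect}
For $s,t>0$, $s',t'\ge0$ and $L'=L+2s+2t+s'+t'$,
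\[
\omega_L(s',t')\le(2+s'/s)(2+t'/t)\,\omega_{L'}(s,t).
\]
\end{lem}
\begin{proof}
Let $n=\max(2,\lceil s'/s\rceil)\le2+s'/s$. The space $e_2^\perp$ has dimension at least two. Hence $s'e_1=y_1+\dots+y_n$ with $y_i\in e_2^\perp$ and $|y_i|=s$. Then $\Delta_{s'Oe_1}$ is a sum of translates of the $\Delta_{Oy_i}$, and $(Oy_i,Oe_2)$ has the law of $(sOe_1,Oe_2)$. So $\omega_L(s',t')\le n\,\omega_{L+ns}(s,t')$. Repeat the argument in the second variable.
\end{proof}

\begin{prop}\label{local}
Let $R\ge2$, and suppose that $h$ is orthogonal to $1,v_1,\dots,v_d,|v|^2$ in $L^2(B_{2R})$. For $1/R\le r\le R$, $k\le R$ and $0<\theta\le\pi/2$,
\[
N_\theta(\chi_kf)\lesssim\cD_{r,\theta}(f).
\]
\end{prop}
\begin{proof}
Write $X=\cD_{r,\theta}(f)$. In this proof $L$ denotes radii bounded in terms of $R$. Since $\mu\mu_*$ is locally bounded below, $\omega_L(r\sin\frac\theta2,r\cos\frac\theta2)^2\lesssim X$. Lemma \ref{rect} then gives
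\begin{equation}\label{second}
\omega_L(s,t)^2\lesssim(1+s/\theta)^2X\qquad\text{for }s,t\le3 .
\end{equation}

{\it Step 1: Third differences.} Let $x,y,z\in B_1$ be arbitrary. Choose a unit vector $e$ orthogonal to $x$ and $z$, and set
\[
x_\pm=x/2\pm e,\qquad y_\pm=\pm(y\cdot x_\pm)e .
\]
Then $x=x_++x_-$, $|x_\pm|\le2$ and $|y_\pm|\le2|y|$. Also $y_\pm\perp z$ and $y-y_\pm\perp x_\pm$. Split first $x=x_++x_-$, and then $y=y_\pm+(y-y_\pm)$ in the term containing $x_\pm$. This writes $\Delta_x\Delta_z\Delta_yh$ as a signed sum of eight bounded translates of the functions $\Delta_{y_\pm}\Delta_zh$ and $\Delta_{y-y_\pm}\Delta_{x_\pm}h$. Apply $O$ to all the vectors and use \eqref{second}. As balls are invariant under rotations, we get, for $0<t\le1$,
\begin{equation}\label{third}
t^{-d}\int_{B_1\times B_1\times B_t}\|\Delta_x\Delta_z\Delta_yh\|^2_{L^2(B_L)}\dd x\dd z\dd y\lesssim(1+t/\theta)^2X .
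\end{equation}

{\it Step 2: Approximation by a polynomial.} Fix a radial $\eta\in C_c^\infty(B_{1/3})$ with integral $1$, and let $\eta_\theta=\theta^{-d}\eta(\cdot/\theta)$. Let $T$ be convolution with $\zeta=\eta*\eta*\eta$, and put
\[
u=(I-T)^2h=\iint\zeta(x)\zeta(z)\Delta_x\Delta_zh\dd x\dd z,\qquad h_0=u-\eta_\theta*u .
\]
We have $h_0=-\int\eta_\theta(y)\Delta_yu\dd y$ and $\nabla(\eta_\theta*u)=\int\nabla\eta_\theta(y)\Delta_yu\dd y$. So \eqref{third} with $t=\theta/3$ gives
\[
\|h_0\|^2_{L^2(B_L)}+\theta^2\|\eta_\theta*u\|^2_{H^1(B_L)}\lesssim X+\theta^2\|u\|^2_{L^2(B_{L})}\quad\text{and}\quad
\|h_0\|^2_{L^2(B_L)}+\theta^2\|\nabla(\eta_\theta*u)\|^2_{L^2(B_L)}\lesssim X .
\]
Next, $h-u=(2I-T)Th$, and
\[
\partial_i\partial_j\partial_lTh=\iiint\partial_i\eta(x)\,\partial_j\eta(z)\,\partial_l\eta(y)\,\Delta_x\Delta_z\Delta_yh\dd x\dd z\dd y ,
\]
because each derivative of $\eta$ has integral zero. So \eqref{third} with $t=1$ gives $\theta^2\|\nabla^3(h-u)\|^2_{L^2(B_L)}\lesssim X$. Apply Poincar\'e's inequality on $B_{2R}$ to $\eta_\theta*u$ and to $h-u$. We obtain a polynomial $q$ of degree at most two and a function $h_1$ such that, on $B_{2R}$,
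\begin{equation}\label{decomp}
h=q+h_0+h_1,\qquad\|h_0\|^2_{L^2(B_{2R})}+\theta^2\|h_1\|^2_{H^1(B_{2R})}\lesssim X .
\end{equation}

{\it Step 3: Removing the polynomial.} Write $q=p+v\cdot Qv$, where $p$ is a collision invariant and $Q$ is symmetric and traceless. Let $y,z$ now be the sides of the collision $(r,\theta)$. Then $\Delta_y\Delta_zq=2y\cdot Qz$. The quadratic form $\E(Oe_1\cdot QOe_2)^2$ vanishes only if every vector is an eigenvector of $Q$, so it is positive definite on traceless symmetric matrices. Since $|y|\sim\theta$ and $|z|\sim1$, \eqref{decomp} gives
\[
\theta^2|Q|^2\lesssim\E\|\Delta_y\Delta_z(h-h_0-h_1)\|^2_{L^2(B_1)}\lesssim X .
\]
Thus $v\cdot Qv$ can be included in $h_1$. The orthogonality assumption then gives $\|p\|_{L^2(B_{2R})}\le\|h_0+h_1\|_{L^2(B_{2R})}$. As $p$ lies in a fixed space of finite dimension, it can be included in $h_1$ too. So \eqref{decomp} holds with $q=0$. Multiply it by $\chi_k\mu^{1/2}$ and apply Lemma \ref{lemN}(a).
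\end{proof}

\subsection{Two-sided bound at small speeds}
Let $\mathcal J_{r,\theta}(f)=\|m_{r,\theta}(\la D)^{1/2}(\mu^{1/2}f)\|^2$.

\begin{prop}\label{small}
For $0<r<1$ and $0<\theta\le\pi/2$,
\[
\cD_{r,\theta}(f)+r^{d+3}\cR_\theta(f)\sim\mathcal J_{r,\theta}(f)+r^{d+3}\cR_\theta(f).
\]
\end{prop}
\begin{proof}
Let $g=\mu^{1/2}f=\mu h$. Let $\delta_yg$ and $s_yg$ be the difference and the sum of $g(V+y/2)$ and $g(V-y/2)$. Set $P=e^{2|V|}$ and
\[
I^2=\int\min(1,r^2|\xi|^2)\min(1,r^2\theta^2|\xi|^2)|\hat g(\xi)|^2\dd\xi,\qquad Z=\|P\delta_yg\|+\theta\|Pg\| .
\]
Since $|y|\le\theta$, Lemma \ref{lemN}(d) with $w=e^{-|v|^2/4}$ gives $Z^2\lesssim\cR_\theta(f)$, uniformly in $O$. We also have
$r^{d-1}I^2\lesssim\mathcal J_{r,\theta}(f)\lesssim r^{d-1}I^2+r^{d+3}\theta^2\|g\|^2$.

{\it Step 1: The main term.} The operator $\delta_y\delta_z$ has symbol $-4\sin(\xi\cdot y/2)\sin(\xi\cdot z/2)$. The pair $(\xi\cdot Oe_1,\xi\cdot Oe_2)/|\xi|$ is distributed as the first two coordinates of a uniform point on $\mathbb S^{d-1}$. Its density is therefore bounded below on $[0,1/2]^2$. Since $\int_0^{1/2}\sin^2(tx)\dd x\sim\min(1,t^2)$, Plancherel's theorem gives
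\begin{equation}\label{symbol}
\E\|\delta_y\delta_zg\|^2\sim I^2 .
\end{equation}

{\it Step 2: Conjugation.} If $|w|=r/2$, then $(\mu\mu_*)^{1/2}h(V+w)=e^{V\cdot w}g(V+w)$. With $\alpha=V\cdot y/2$ and $\alpha'=V\cdot z/2$, it follows that
\begin{align*}
(\mu\mu_*)^{1/2}(h+h_*-h'-h_*')={}&\cosh\alpha\cosh\alpha'\,\delta_y\delta_zg+\cosh\alpha\sinh\alpha'\,\delta_ys_zg\\
&+\sinh\alpha\cosh\alpha'\,s_y\delta_zg+\sinh\alpha\sinh\alpha'\,s_ys_zg .
\end{align*}
Call this expression $\delta_y\delta_zg+\mathcal E$. We have $|\alpha|+|\alpha'|\le r|V|$ and $|\alpha|\le\theta r|V|$. So the first coefficient is $1+O(r^2P)$, and the others are, in order, $O(r|V|+r^2P)$, $O(\theta r|V|+\theta r^2P)$ and $O(\theta r^2P)$. Consequently
\[
\|\mathcal E\|\lesssim r\|\la V\delta_yg\|+\theta r\|\la V\delta_zg\|+r^2Z .
\]

{\it Step 3: The error.} With the radial mollifier $\eta$ used above, let $g_1=\eta_r*g$ and $g_0=g-g_1$. Both $|1-\hat\eta(r\xi)/\hat\eta(0)|$ and $r^2|\xi|^2|\hat\eta(r\xi)|$ are $\lesssim\min(1,r^2|\xi|^2)$. Also $\theta\min(1,r|\xi|)\lesssim\min(1,r\theta|\xi|)$. Hence
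\[
\|\delta_yg_0\|+\theta\|g_0\|+\theta r^2\|\nabla^2g_1\|\lesssim I .
\]
Let $0<\varepsilon<1$. The inequality $r\la V\le\varepsilon+r^2\la V^2/\varepsilon$ gives
\[
r\|\la V\delta_yg_0\|+\theta r\|\la V\delta_zg_0\|\lesssim\varepsilon I+r^2Z/\varepsilon .
\]
The corresponding terms with $g_1$ are $\lesssim\theta r^2\|\la V\nabla g_1\|$. Integration by parts gives
\[
\|\la V\nabla g_1\|\lesssim\varepsilon\|\nabla^2g_1\|+\varepsilon^{-1}\|\la V^2g_1\| ,
\]
so they obey the same bound. Thus $\|\mathcal E\|\lesssim\varepsilon I+\varepsilon^{-1}r^2\cR_\theta(f)^{1/2}$. Since $\cD_{r,\theta}(f)=r^{d-1}\E\|\delta_y\delta_zg+\mathcal E\|^2$, the result follows from \eqref{symbol} once $\varepsilon$ is small enough.
\end{proof}

\section{Bounds of the linearized operator}

In this section $\Phi$ is $K$-tempered, and $\nu_k$ is a measure with $\Phi_k=W_{\nu_k}$.

\subsection{Lower bound}
\begin{proof}[Proof of Theorem \ref{main2}(i)]
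We may assume $\cD(f)<\infty$.

{\it Step 1: Passing from $\beta$ to $\nu_k$.} With $\vartheta=\min(\theta,1/k)$, define
\[
e_k(\theta)=\inf\big\{(1+\vartheta^2/\tau^2)\cD_{r,\tau}(f):\ k\le r<k+\ell,\ 0<\tau\le\pi/2\big\}.
\]
This is finite by Lemma \ref{upper}. Lemma \ref{angle} and the choice $\tau=\theta$ give
\begin{equation}\label{ek}
\tfrac14\inf_{k\le r<k+\ell}\cD_{r,\vartheta}(f)\le e_k(\theta)\le2\inf_{k\le r<k+\ell}\cD_{r,\theta}(f).
\end{equation}
As a function of $t=\theta^2$, $e_k$ is nonnegative, nondecreasing, concave, and constant for $t\ge k^{-2}$. Such a function is the sum of its limit at $0$ and a positive superposition of the functions $\min(t,t_0)$, $0<t_0\le k^{-2}$. In other words, there is a nonnegative measure $\rho_k$ on $[k,\infty]$ with
\[
e_k(\theta)=\int\min(1,\theta^2\lambda^2)\dd\rho_k(\lambda).
\]
Condition \eqref{L} extends to $\lambda=\infty$ by monotone convergence. Integrating it against $\rho_k$, and using Tonelli's theorem and \eqref{ek}, we get
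\begin{equation}\label{transfer}
\int e_k\dd\nu_k\le M^2\int_{k\le r<k+\ell}e_k(\theta)\dd\beta\le2M^2\int_{k\le r<k+\ell}\cD_{r,\theta}(f)\dd\beta .
\end{equation}

{\it Step 2: Summation.} Since $\la v\sim k$ on $S_k$, we have $N_\theta(\chi_kf)\lesssim N_\vartheta(\chi_kf)$. By Proposition \ref{large} and \eqref{ek},
\[
N_\theta(\chi_kf)\lesssim e_k(\theta)+e^{-c_0k^2}\cR_\theta(f).
\]
Integrate against $\nu_k$, use \eqref{transfer} and $\Phi_k\le K^{j+k}\Phi_j$, and sum over $k$. This gives
\begin{equation}\label{garding}
\tn f^2\le C_1\cD(f)+C_1\sum_je^{-c_0j^2}K^{2j}|\chi_jf|^2_{\Phi_j},
\end{equation}
where $C_1$ depends only on $d,K,M,\ell$.

{\it Step 3: Absorption.} Choose $R\ge\ell+1$ such that $C_1e^{-c_0j^2}K^{2j}\le1/2$ for $j>R$. Subtracting an element of $\cN$ from $f$ changes neither $f^\perp$ nor any $\cD_{r,\theta}(f)$. So we may assume the orthogonality required in Proposition \ref{local}. That proposition and \eqref{ek} give $N_\theta(\chi_jf)\lesssim e_1(\theta)$ for $j\le R$. By \eqref{transfer},
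\[
|\chi_jf|^2_{\Phi_j}\le K^{2R}|\chi_jf|^2_{\Phi_1}\lesssim\cD(f)\qquad\text{for }j\le R .
\]
Suppose first that $\Phi_1$ is bounded. Then the series in \eqref{garding} converges, so $\tn f<\infty$, and the terms with $j>R$ can be absorbed. With Lemma \ref{lemP} we obtain $\tn{f^\perp}^2\lesssim\tn f^2\lesssim\cD(f)$.

In general, replace $\Phi_k(\lambda)$ by $\Phi_k(\min(\lambda,n))$. This is the profile of the image of $\min(1,n^2\theta^2)\dd\nu_k$ under $\theta\mapsto\max(\theta,1/n)$. The new sequence consists of bounded profiles, is $K$-tempered, and satisfies \eqref{L} with the same constants. Apply the previous case and let $n\to\infty$.
\end{proof}

\subsection{Upper bound}

\begin{prop}\label{propup}
Suppose that $W_k\le M\Phi_k$ on $[k,\infty)$ for all $k\ge1$, and that
\begin{equation}\label{weak}
\int_{r<1}r^{d+3}\min(1,\theta^2\lambda^2)\dd\beta\le M^2\Phi_1(\lambda)^2\qquad\text{for }\lambda\ge1 .
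\end{equation}
Then $\cD(f)+\tn f^2\sim\|W_0(\la D)(\mu^{1/2}f)\|^2+\tn f^2$.
\end{prop}
\begin{proof}
For $j,k\ge1$ and $\lambda\ge1$, the monotonicity properties of profiles give
\begin{equation}\label{shift}
W_k(\lambda)\le M\Phi_k(\max(\lambda,k))\le M(2K)^{|j-k|}\Phi_j(\max(\lambda,j)).
\end{equation}
Since $\Phi_j(j)\|\chi_jf\|\lesssim\|\Phi_j(\la v)\chi_jf\|$, it follows that $|\chi_jf|_{W_k}\lesssim(2K)^{|j-k|}|\chi_jf|_{\Phi_j}$. By Lemma \ref{upper},
\[
\int_{r\ge1}\cD_{r,\theta}(f)\dd\beta\lesssim\sum_{j,k}e^{-(j-k)^2/32}|\chi_jf|^2_{W_k}\lesssim\tn f^2 .
\]
By \eqref{weak},
\[
\int_{r<1}r^{d+3}\cR_\theta(f)\dd\beta\lesssim\sum_je^{-c_0j^2}|\chi_jf|^2_{\Phi_1}\lesssim\tn f^2 .
\]
It remains to integrate Proposition \ref{small} over $r<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii), sufficiency]
By \eqref{mlow}, condition \eqref{U} implies \eqref{weak}. By \eqref{U} and Lemma \ref{lemN}(b),
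\[
\|W_0(\la D)(\mu^{1/2}f)\|\le M\sum_j|\mu^{1/2}\chi_jf|_{\Phi_1}\lesssim\sum_je^{-j^2/8}K^j|\chi_jf|_{\Phi_j}\lesssim\tn f .
\]
So Proposition \ref{propup} gives $\cD(f)\lesssim\tn f^2$. Apply this to $f^\perp$.
\end{proof}

\subsection{Necessity of the conditions}
Fix a nonzero $\psi\in C_c^\infty((-1/4,1/4))$. For $\lambda\ge k\ge1$ we use the test function
\[
f=c\,\psi(|v|-k)\cos(\lambda|v|)\,\frac{v_1v_2}{|v|^2},
\]
where $c\sim k^{-(d-1)/2}$ is chosen so that $\|f\|=1$. We have $\chi_kf=f$, and $\chi_jf=0$ for $j\ne k$. Since $f$ is odd in $v_1$ and in $v_2$, we have $f=f^\perp$, and the orthogonality in Proposition \ref{local} holds for every $R$.

Direct differentiation gives $\|f\|_*\lesssim\lambda$ and $\|\mu^{1/2}f\|_{H^2}^2\lesssim\lambda^4e^{-c_0k^2}$. One integration by parts in $|v|$ gives $\|f\|_{H^{-1}}\lesssim1/\lambda$. Hence half of the mass of $|\hat f|^2$ lies in a region $\la\xi\gtrsim\lambda$. For $k=1$ the same is true of $\mu^{1/2}f$. We also have $m_{r,\theta}(\la\xi)\le m_{r,\theta}(\lambda)(1+\la\xi^4/\lambda^4)$. These facts yield
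\begin{gather}
N_\theta(f)\sim\min(1,\theta^2\lambda^2),\qquad\tn f\sim\Phi_k(\lambda),\qquad\cR_\theta(f)=e^{-c_0k^2}N_\theta(f),\label{test1}\\
\mathcal J_{r,\theta}(f)\lesssim e^{-c_0k^2}m_{r,\theta}(\lambda),\qquad\text{and}\quad\mathcal J_{r,\theta}(f)\gtrsim m_{r,\theta}(\lambda)\ \text{ if }k=1 .\label{test2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{main2}(ii), necessity]
The upper bound gives $\cD(f)\lesssim\Phi_k(\lambda)^2$. For $k\le r<k+1$ we have $\cD_{r,\theta}(f)\gtrsim\min(1,\theta^2\lambda^2)$. For large $k$ this follows from Proposition \ref{large} with $\ell=1$, whose last term is absorbed by \eqref{test1}. For the remaining $k$ it follows from Proposition \ref{local}. Integrating against $\beta$ gives $W_k(\lambda)\lesssim\Phi_k(\lambda)$.

Now take $k=1$. By Proposition \ref{small}, \eqref{mlow} and \eqref{test2}, there is $r_0=r_0(d)\in(0,1/2)$ such that
\[
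\cD_{r,\theta}(f)\gtrsim m_{r,\theta}(\lambda)\qquad\text{for }r\le r_0,\ \lambda\ge1/r_0 .
\]
For $r_0<r<1$ the same bound follows from Proposition \ref{local}, since $m_{r,\theta}(\lambda)\le\min(1,\theta^2\lambda^2)$. So $W_0(\lambda)\lesssim\Phi_1(\lambda)$ for $\lambda\ge1/r_0$. For $1\le\lambda<1/r_0$ use $W_0(\lambda)\le W_0(1/r_0)$ and $\Phi_1(1/r_0)\le\Phi_1(\lambda)/r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(iii)]
Sufficiency follows from (i) and (ii). Conversely, assume the equivalence. Then \eqref{U} holds by (ii). For the test function, Lemma \ref{upper}, Proposition \ref{small}, \eqref{mlow}, \eqref{test1} and \eqref{test2} give
\[
\Phi_k(\lambda)^2\lesssim\cD(f)\lesssim\sum_{j\ge1}e^{-(j-k)^2/32}W_j(\lambda)^2+e^{-c_0k^2}W_0(\lambda)^2,\qquad\lambda\ge k .
\]
By \eqref{shift} and \eqref{U}, $W_j(\lambda)\lesssim(2K)^{|j-k|}\Phi_k(\lambda)$ and $W_0(\lambda)\lesssim K^k\Phi_k(\lambda)$. Choose an integer $n$ so large that, for $k>n$, the last term and the terms with $|j-k|>n$ can be absorbed. Then
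\[
\Phi_k^2\lesssim\sum_{|j-k|\le n}W_j^2\quad\text{on }[k,\infty),\qquad k>n .
\]
For any $k\ge1$ and $\lambda\ge k$, apply this with index $k+n$ at the point $(n+1)\lambda\ge k+n$. We obtain
\[
\Phi_k(\lambda)^2\lesssim\Phi_{k+n}((n+1)\lambda)^2\lesssim\sum_{j=k}^{k+2n}W_j((n+1)\lambda)^2\lesssim\sum_{j=k}^{k+2n}W_j(\lambda)^2 .
\]
This is \eqref{L} with $\ell=2n+1$.
\end{proof}

\subsection{Product kernels}
\begin{proof}[Proof of Theorem \ref{main1}]
Take $\Phi_k=k^{\gamma/2}W$, which is $2^{|\gamma|/2}$-tempered. We have $W_k\sim\Phi_k$ for $k\ge1$, so \eqref{L} holds with $\ell=1$. The left side of \eqref{weak} equals $W(\lambda)^2/(d+4+\gamma)$. By Theorem \ref{main2}(i) and Proposition \ref{propup},
\[
\cD(f)\sim\cD(f^\perp)+\tn{f^\perp}^2\sim\tn{f^\perp}^2+\|W_0(\la D)(\mu^{1/2}f^\perp)\|^2,
\]
with constants depending only on $d$ and $\gamma$. By \eqref{prodnorm}, this is \eqref{eqmain}. By Theorem \ref{main2}(iii), the last term can be omitted if and only if $W_0/W$ is bounded. If $\gamma>-d$, then $W_0^2\le W^2/(d+\gamma)$.
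\end{proof}

\section{Appendix}

\begin{lem}\label{lemN}
The following hold uniformly for $0<\theta\le\pi/2$.
\begin{enumerate}
\item[(a)] $N_\theta(g)\sim\inf\{\|g_0\|^2+\theta^2\|g_1\|_*^2:\ g=g_0+g_1\}$.
\item[(b)] $N_\theta(\varphi g)\lesssim\|\varphi\|^2_{W^{1,\infty}}N_\theta(g)$ for radial $\varphi$.
\item[(c)] $\sum_kN_\theta(\chi_kg)\sim N_\theta(g)$.
\item[(d)] Every $f\in L^2$ can be written as $f_0+f_1$, with $f_1\in H^1_{\rm loc}$, so that for every weight $w\ge0$,
\[
\int w\big(f_0^2+\theta^2G(f_1)\big)\dd v\lesssim\sum_j\Big(\sup_{||v|-j|\le2}w\Big)N_\theta(\chi_jf).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The bound $\lesssim$ in (a) is immediate. For the converse, let $\phi$ be a smooth radial function with $0\le\phi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Put $g_1=\phi(\theta v)\phi(\theta D)\phi(\theta\Lambda)g$. Each of the three factors is a contraction, so
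\[
\|g-g_1\|\le\|(1-\phi(\theta v))g\|+\|(1-\phi(\theta D))g\|+\|(1-\phi(\theta\Lambda))g\|\lesssim N_\theta(g)^{1/2}.
\]
The operator $\Lambda$ commutes with radial functions of $v$ and of $D$. Therefore
\begin{gather*}
\theta\|\Lambda g_1\|\le\theta\|\Lambda\phi(\theta\Lambda)g\|,\qquad\theta\|\nabla g_1\|\lesssim\theta\|\nabla\phi(\theta D)g\|+\theta^2\|g\|,\\
\theta\|\la vg_1\|\lesssim\|\min(1,\theta\la v)g\|+\|g-g_1\| .
\end{gather*}
All the right sides are $\lesssim N_\theta(g)^{1/2}$, which proves (a).

Part (b) and the bound $\lesssim$ in (c) follow by multiplying a decomposition of $g$ by $\varphi$ or by $\chi_k$. For (d), take decompositions $\chi_jf=g_{j,0}+g_{j,1}$ that are optimal in (a) up to a factor two. Let $\tilde\chi_j$ be radial cutoffs with uniformly bounded gradients, equal to $1$ on $S_j$ and supported in $\{||v|-j|\le2\}$. Then $f_i=\sum_j\tilde\chi_jg_{j,i}$ satisfy (d). The choice $w=1$ gives the remaining bound in (c).
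\end{proof}

\begin{lem}\label{lemP}
If $\Phi$ is $K$-tempered, then $\tn{\mathbb Pf}\lesssim\tn f$.
\end{lem}
\begin{proof}
Let $e\in\cN$ with $\|e\|=1$. We have $K^{-k}\Phi_1(1)\le\Phi_k(1)\le K^k\Phi_1(1)$, and $\Phi_k(1)\le\Phi_k(\lambda)\le\lambda\Phi_k(1)$ for $\lambda\ge1$. Hence
\[
\tn e^2\lesssim\sum_k\Phi_k(1)^2\|\chi_ke\|_*^2\lesssim\Phi_1(1)^2,\qquad
|\la{f,e}_v|\lesssim\sum_ke^{-k^2/8}\|\chi_kf\|\lesssim\frac{\tn f}{\Phi_1(1)} .
\]
Sum over an orthonormal basis of $\cN$.
\end{proof}

\begin{prop}\label{sharp}
\emph{(a)} Let $d\ge3$ and $\int_{r<1}r^{d+3}\theta^2\dd\beta=\infty$. Then $\cD(f)=\infty$ for every $f\in L^2\setminus\cN$.

\emph{(b)} For $d=2$ and $\gamma=0$, the lower bound in \eqref{eqmain} does not hold with a constant independent of $\nu$.
\end{prop}
\begin{proof}
(a) For $r<1$, Lemma \ref{rect} gives
\[
r^{d+3}\theta^2\omega_L(1,1)^2\lesssim r^{d-1}\omega_{L+6}(r\sin\tfrac\theta2,r\cos\tfrac\theta2)^2\le C_L\cD_{r,\theta}(f).
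\]
If $\cD(f)<\infty$, then $\omega_L(1,1)=0$ for all $L$, that is, $\cD_{\sqrt2,\pi/2}(f)=0$. By Proposition \ref{local}, $h$ agrees with a collision invariant on every ball. So $f\in\cN$.

(b) Identify $\R^2$ with $\mathbb C$. It suffices to give a complex-valued example, since both sides of \eqref{eqmain} split into the contributions of the real and imaginary parts. Let $n\ge8$, $\theta=4\pi/n$, $\nu=\delta_\theta$ and $h=v^n$. Then $f=f^\perp$ and $|f|_W\ge\|W(\Lambda)f\|=\|f\|$. With $u=(v-v_*)/2$,
\[
h+h_*=2\sum_{j\text{ even}}\binom njV^{n-j}u^j ,
\]
and a collision multiplies $u$ by $e^{\pm i\theta}$. Under the measure $\mu\mu_*$, the variables $V$ and $u$ are independent standard complex Gaussians. The monomials above are therefore orthogonal, with squared norms $(n-j)!\,j!$, while $\|f\|^2=2^nn!$. Since $n\theta/2=2\pi$,
\[
\frac{\la{\cL f,f}_v}{\|f\|^2}\sim2^{-n}\sum_{j\text{ even}}\binom nj(1-\cos j\theta)\le2^{-n}\theta^2\sum_{j=0}^n\binom nj\Big(j-\frac n2\Big)^2=\frac{4\pi^2}n .
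\]
This tends to zero as $n\to\infty$.
\end{proof}

\end{document}
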